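\documentclass[runningheads, envcountsame, a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{microtype}

\newcommand{\lvec}[1]{\overset{{}_{\leftarrow}}{#1}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\per}{\mathrm{per}}

\begin{document}

\title{Detecting One-variable Patterns Piece by Piece}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $p = s_1x_1\cdots s_{r-1}x_{r-1}s_r$ be a pattern in which each $x_z$ is the variable $x$ or its reversal and each $s_z$ is a string of terminals. Kosolobov, Manea, and Nowotka proved that, for a text of length $n$ over a polynomially bounded integer alphabet, $O(rn)$ time suffices to build a representation from which all $P$ instances of $p$ can be listed in $O(P)$ time. We give a short proof of this theorem. We keep one occurrence of each distinct string matching a part of $p$, and we enlarge that part piece by piece, in $O(n)$ time per piece. The proof needs only the periodicity lemma and textbook string data structures.
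\end{abstract}

\section{Introduction}

A \emph{pattern} describes a family of strings: each of its \emph{variables} stands for an arbitrary string, the same at all occurrences, and its other letters, the \emph{terminals}, stand for themselves. In a \emph{one-variable pattern} $p = s_1x_1\cdots s_{r-1}x_{r-1}s_r$, every $s_z$ is a possibly empty string of terminals and every $x_z$ is the variable $x$ or its reversal $\lvec{x}$. For a non-empty string $w$, the \emph{substitution}, we obtain the \emph{image} $p(w)$ by writing $w$ for $x$ and the reversal $\lvec{w}$ for $\lvec{x}$. An \emph{instance} of $p$ in a text $t$ is an occurrence of an image. It is specified by its starting position and by~$|w|$.

For example, $p = xb\lvec{x}$ has four instances in $t = acbcacbca$: the image $cbc$ occurs at positions $2$ and $6$, and the image $acbca$ at positions $1$ and $5$.

Matching one-variable patterns generalizes the detection of repetitions and palindromes, and it is a subroutine for matching richer patterns~\cite{FMMS}; see~\cite{MS} for a survey. The task is the following.

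\begin{problem}\label{pb}
For a text $t$ of length $n$ and a one-variable pattern $p$ as above, build a representation from which the $P$ instances of $p$ in $t$ can be listed in $O(P)$ time.
\end{problem}

The letters are integers bounded by $n^{O(1)}$, and the model is the word RAM with words of $\Theta(\log n)$ bits. For patterns without terminals, an algorithm finding one instance in $O(r^2n)$ time was given in~\cite{GMN}. Kosolobov, Manea, and Nowotka~\cite{KMN} solved Problem~\ref{pb} in $O(rn)$ time, and theirs is the only proof of this bound that we know. It separates non-periodic substitutions from periodic ones, and splits the latter according to whether the instance spreads over one, two, or more runs. It uses the computation of runs, constant-time period queries, Lyndon roots, palindromic trees, weighted ancestors, and bit-parallel operations.

We prove the same bound without these tools and without this case analysis. The difference is that we compute distinct images instead of instances. If the variable appears at least twice, then only $O(n)$ images occur in $t$. So we can treat each of them individually, periodic or not, and let the suffix array list its occurrences.

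Several ingredients have earlier sources. Linear bounds are classical for distinct squares~\cite{FS} and distinct palindromes~\cite{DJP}, and both kinds of strings can be found in linear time through their leftmost occurrences~\cite{GS,BIK,GPR}. Section~\ref{SectTwo} adapts this work to a fixed middle string. It uses the Lempel--Ziv factorization and extension queries in the manner of~\cite{ML,Cro,KK,GS}. Lemma~\ref{Four} is a relative of the three squares lemma~\cite{CR}, and the counting in Lemma~\ref{Sum} resembles that used for exponents of runs~\cite{Runs}. The search in Section~\ref{SectLong}, which jumps between leftmost occurrences, is the search along a suffix tree path decomposition described in~\cite{STPD}; what we add is a linear bound on the total number of jumps for our strings. From~\cite{KMN} we keep the geometric classes of lengths and the idea of following the first place where a terminal string breaks a period. No result of~\cite{KMN} is used.

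\section{Preliminaries}

The intervals $[i..j]$ and $[i..j)$ consist of integers, although their bounds may be real. Letters are indexed from $1$. The \emph{fragment} $t[i..j)$ is the occurrence of $t[i]\cdots t[j{-}1]$ at position $i$; we say that it \emph{ends at} $j$. The copies of $w$ and $\lvec{w}$ that replace the variables in an image are its \emph{slots}. A string $w$ has \emph{period} $d \ge 1$ if any two of its letters at distance $d$ are equal, and $\per(w)$ is its least period.

\begin{lemma}\label{FW}
If a substring $v$ of $w$ has period $\delta$ and $|v| \ge \delta + \per(w)$, then $\per(w)$ divides $\delta$.
\end{lemma}
\begin{proof}
Let $d = \per(w)$. By the periodicity lemma~\cite{FW}, a string with periods $d$ and $\delta$ and length at least $d + \delta$ has period $\gcd(d,\delta)$. This applies to $v$. As $v$ contains $d$ consecutive letters of $w$, also $w$ has period $\gcd(d,\delta)$, so $\gcd(d,\delta) = d$.\qed
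\end{proof}

All occurrences of a string $s$ in $t$ can be found in $O(n + |s|)$ time~\cite{KMP}. We assume $|s_1\cdots s_r| \le n$, as otherwise there are no instances. String matching settles the case $r = 1$, and also the empty substitution, should one wish to allow it. For $r = 2$, we store the occurrences $j$ of $s_2$ in decreasing order, and those occurrences $i$ of $s_1$ for which some $j$ exceeds $i + |s_1|$; the instances starting at $i$ correspond to an initial part of the first list. From now on $r \ge 3$. We assume $x_1 = x$, exchanging $x$ and $\lvec{x}$ if necessary. We also append a fresh letter to the text, so that $t[n]$ occurs nowhere else in $t$ or $p$. No instance of a pattern with two or more slots contains this letter.

In $O(n)$ time we build the suffix tree of $t$, the suffix arrays of $t$ and $\lvec{t}$ with their inverses, and a structure that returns the length of the longest common prefix of any two substrings of $t\lvec{t}$ in $O(1)$ time (an \emph{$\lcp$ query})~\cite{FFM,BF}.

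A non-empty fragment is \emph{new} if it is the leftmost occurrence of its string. Note that \emph{a fragment containing a new fragment is new}. Let $v_i = t[i..f_i)$ be the shortest new fragment starting at $i$; it exists because $t[n]$ is unique. The numbers $|v_i| - 1$ form the longest previous factor array, which is computed in $O(n)$ time~\cite{CI}. A fragment $t[i..j)$ is new iff $j \ge f_i$, and $f_1 \le f_2 \le \cdots \le f_n$.

Our time bounds rest on the next two lemmas.

\begin{lemma}\label{Sum}
We have $\sum_{i=1}^n \lceil |v_i| / \per(v_i) \rceil \le 3n$.
\end{lemma}
\begin{proof}
Let $d_i = \per(v_i)$ and $A_i = \{i + kd_i \colon k \in [1..|v_i|/d_i - 1]\} \subseteq [1..n]$. The $i$th summand is at most $|A_i| + 2$, so it suffices to show that these sets are disjoint. Suppose that $q \in A_i \cap A_j$ with $i < j$. Then $j \le q - d_j$ and $q + d_i \le f_i \le f_j$, so $v_i$ and $v_j$ overlap in at least $d_i + d_j$ letters. By Lemma~\ref{FW}, $d_i$ and $d_j$ divide each other. Hence $t[i..f_j)$ has the period $d_i = d_j$, which divides $j - i = (q - i) - (q - j)$. So $v_j$ also occurs at $i$, although it is new.\qed
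\end{proof}

\begin{lemma}\label{Four}
Let $h = xsx$ or $h = xs\lvec{x}$, where $s$ is a string of terminals. Suppose that $h(w_1),\ldots,h(w_4)$ are prefixes of one string and that the lengths $\ell_a = |w_a|$ satisfy $\ell_1 < \ell_2 < \ell_3 < \ell_4 \le \frac32\ell_1$. Then there is $d \in [1..\ell_4 - \ell_1]$ such that:
\begin{enumerate}
\item[(a)] for every one-variable pattern $u$ that begins with $x$, each common prefix of $u(w_1),\ldots,u(w_4)$ has period $d$;
\item[(b)] $h(w_1)$ occurs in $h(w_4)$ at position $d + 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a < b$. As $w_a$ is a prefix of $w_b$, the second slot of $h(w_b)$ begins with $w_a$ if $h = xsx$, and ends with $\lvec{w}_a$ if $h = xs\lvec{x}$. So the second slot of $h(w_a)$ occurs again $\ell_b - \ell_a$, resp.\ $2(\ell_b - \ell_a)$, positions to the right. In both cases $w_a$ has period $2(\ell_b - \ell_a)$.

Put $d = \per(w_3) \le 2(\ell_4 - \ell_3)$. For $b = 2,3$ we have $d + 2(\ell_b - \ell_1) \le 2(\ell_4 - \ell_1) \le |w_1|$, so $d$ divides $2(\ell_b - \ell_1)$ by Lemma~\ref{FW}. Thus $\ell_1,\ell_2,\ell_3$ have at most two different residues modulo $d$. Fix $a < b \le 3$ such that $d$ divides $\ell_b - \ell_a$. Then $d \le \ell_b - \ell_a < \ell_1$. The strings $w_a$ and $w_b$ have period $d$, the same first $d$ letters, and the same last $d$ letters.

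Call $k$ a \emph{break} of a string $y$ if $y[k] \ne y[k{-}d]$. We claim that
\begin{equation}\label{eq:break}
\text{if $k$ is a break of $u(w_b)$, then $u(w_a)$ has a break smaller than $k$.}
\end{equation}
Indeed, the positions $[k{-}d..k]$ do not lie inside one slot of $u(w_b)$, and the slots are longer than $d$. So these positions lie within one terminal string of $u$ (possibly empty), extended by at most $d$ letters of each adjacent slot. The same letters surround this terminal string in $u(w_a)$. There it lies strictly further left, since at least one slot precedes it. This proves~\eqref{eq:break}.

By~\eqref{eq:break}, a common prefix of $u(w_a)$ and $u(w_b)$ cannot have a first break, which gives~(a). Since $h(w_a)$ is a prefix of $h(w_b)$, the case $u = h$ of~\eqref{eq:break} shows that $h(w_b)$ has no first break either. So $h(w_b)$ has period $d$. Its length is at least $|h(w_1)| + d$, which gives~(b).\qed
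\end{proof}

\paragraph{General strategy.}
A \emph{sample} of a pattern $u$ is a list that contains, for each $w$ such that $u(w)$ occurs in $t$, exactly one occurrence of $u(w)$. For example, $xx$ has $\Theta(m^2)$ instances in $a^m$, but its samples have only $\lfloor m/2 \rfloor$ elements.

A sample of $p$, together with the suffix array and the $\lcp$ structure, solves Problem~\ref{pb}. Indeed, the suffixes beginning with $p(w)$ are consecutive in the suffix array, and the sample gives one of them. We list the others by moving from it in both directions until an $\lcp$ query returns less than $|p(w)|$. Every element of the sample yields at least one instance and no instance is listed twice, so this takes $O(P)$ time.

To compute the sample, we begin with the pattern $xs_2x_2$. In Section~\ref{SectTwo} we find a sample of it in $O(n)$ time (Lemmas~\ref{Direct} and~\ref{Reversed}); in particular, this sample has $O(n)$ elements. Then we append $s_3, x_3, \ldots, s_r$ one at a time, and finally we prepend $s_1$. A step can only eliminate substitutions, so the sample never grows. In Section~\ref{SectLong} we perform each step in $O(n)$ time (Lemmas~\ref{Terminal} and~\ref{Variable}). There are fewer than $2r$ steps, and each needs only the sample left by the previous one. These four lemmas therefore prove the theorem.

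\begin{theorem}
Problem~\ref{pb} has a deterministic solution that runs in $O(rn)$ time and uses $O(n)$ words of working space.
\end{theorem}

\section{The Patterns $xsx$ and $xs\protect\lvec{x}$}\label{SectTwo}

In this section, instances are those of $h \in \{xsx, xs\lvec{x}\}$, where $s = s_2$. We write $g$ for $|s|$ and $\ell$ for the length of a substitution. Our aim is to find all new instances, since they form a sample.

For $\tau = 1, \frac32, (\frac32)^2, \ldots$, an instance is of \emph{class} $\tau$ if $\ell \in [\tau..\frac32\tau)$. The reversal of an image of $h$ is an image of $x\lvec{s}x$ or $x\lvec{s}\lvec{x}$, so we may read Lemma~\ref{Four}(b) from right to left.

\begin{corollary}\label{Three}
If four instances of one class end at the same position, then the shortest of them also occurs $d$ positions further left, where $d \ge 1$ is at most the length of its substitution. In particular, at most three new instances of one class end at the same position.
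\end{corollary}

Inspecting every position for every class would cost $\Theta(n\log n)$, so we first narrow down the relevant pairs. For an integer $q$, the \emph{window} $(q,\tau)$ consists of the instances of class $\tau$ that end in $[q..q{+}\tau]$. Its \emph{width} is $\tau$.

\begin{lemma}\label{Windows}
In $O(n)$ time we can choose windows of total width $O(n)$ that contain all new instances with $\ell < g$ and, if $h = xsx$, also all those with $\ell \ge g$.
\end{lemma}
\begin{proof}
We choose pairs $(q,L)$ of positive integers, with $\sum L = O(n)$, such that each instance $t[i..e)$ in question satisfies $\ell \le L$ and $q \le e \le q + 3\ell$ for some pair. This suffices: for each pair and each class $\tau \le L$, five windows cover the possible ends, and their widths sum to $O(L)$ over these classes.

\emph{The case $\ell < g$.}
Split the occurrences of $s$ into maximal groups $j_1 < \cdots < j_m$ in which neighbors differ by at most $g/2$. For each of the $O(n/g)$ groups, take $L = g$ with $q = j_1 + g$ and, if $m \ge 2$, also with $q = j_2 + g$ and $q = j_m + g$.

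Let the middle string $s$ of a new instance $t[i..e)$ start at a position $j$ of this group, so that $i = j - \ell$ and $e = j + g + \ell$. If $j = j_1$, the first pair serves. Otherwise, $d = j_2 - j_1$ is a period of $s$, and neighboring occurrences overlap in at least $g/2 \ge d$ letters. So $t[j_1..j_m{+}g)$ has period $d$. Hence $t[j_2..j_m{+}g)$ is not new and cannot contain our instance. If $i < j_2$, then $j_2 \le j < j_2 + \ell$ and the second pair serves. If $e > j_m + g$, the third pair serves.

\emph{The case $\ell \ge g$ and $h = xsx$.}
Let $b_0 = 1$ and $b_{k+1} = f_{b_k}$ until $n + 1$ is reached; these are the boundaries of the Lempel--Ziv factorization. For any three consecutive boundaries, take the pair $(b_k,\, b_{k+1} - b_{k-1})$. Here $\sum L \le 2n$.

For a new instance $t[i..e)$ we have $b_1 = 2 < e \le n$, so $b_k \le e < b_{k+1}$ for some $k \ge 1$. Since $e < f_{b_k}$, the instance does not lie in $t[b_k..e)$. Thus $i < b_k$ and $e = i + 2\ell + g \le b_k + 3\ell$. The second slot $t[e{-}\ell..e)$ repeats the first one, so it cannot contain the new fragment $t[b_{k-1}..b_k)$. Thus $e - \ell > b_{k-1}$ and $\ell \le b_{k+1} - b_{k-1}$.\qed
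\end{proof}

A window may contain $\Theta(\tau^2)$ instances, but Corollary~\ref{Three} tells us when to stop scanning them.

\begin{lemma}\label{Direct}
All new instances of $xsx$ can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
We tabulate, for each position, the next occurrence of $s$. It is enough to process each window $(q,\tau)$ of Lemma~\ref{Windows} in $O(\tau)$ time; instances found in several windows are then merged by radix sort.

Fix $\ell \in [\tau..\frac32\tau)$ and put $\pi = \ell + g$. Two $\lcp$ queries give the longest interval $[\alpha..\beta)$ with $\alpha \le q \le \beta$ such that $t[k] = t[k{-}\pi]$ for all $k \in [\alpha..\beta)$; positions outside $t$ match nothing. Every $e \in [q..q{+}\tau]$ satisfies $e - \ell \le q \le e$. So an instance with this $\ell$ ends at $e$ iff $\alpha + \ell \le e \le \beta$ and $s$ occurs at $e - \pi$. With the table, we can visit these ends from left to right in $O(1)$ time each.

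We do so for all $\ell$ of the class in decreasing order, and output those visited instances that are new. We count the visits to each end, and \emph{we abandon the current $\ell$ upon reaching an end that has already been visited three times}. Apart from at most one final visit for each $\ell$, every end is visited at most three times. So the time is $O(\tau)$.

It remains to check that no new instance is lost. Suppose that $\ell$ is abandoned at the instance $t[i..e)$. By Corollary~\ref{Three}, there is $d \in [1..\ell]$ such that $t[k] = t[k{-}d]$ for all $k \in [i..e)$. This equality extends to all $k \in [e..\beta)$ by induction on $k$:
\[
t[k] = t[k{-}\pi] = t[k{-}\pi{-}d] = t[k{-}d].
\]
The outer steps hold because $k$ and $k - d$ lie in $[\alpha..\beta)$, and the middle step because $i \le k - \pi < k$. So $t[i..\beta)$ is not new, and it contains all the instances that we skip for this $\ell$.\qed
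\end{proof}

For the other pattern the algorithm is immediate, and only its output has to be bounded.

\begin{lemma}\label{Reversed}
All new instances of $xs\lvec{x}$ can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
The instances around an occurrence $j$ of $s$ are the fragments $t[j{-}\ell..j{+}g{+}\ell)$ with $\ell \in [1..R]$, where $R$ is given by one $\lcp$ query. They are nested, so we output them for $\ell = R, R{-}1, \ldots$ as long as they are new. This takes $O(n + N)$ time in total, where $N$ is the number of new instances.

By Lemma~\ref{Windows} and Corollary~\ref{Three}, only $O(n)$ new instances have $\ell < g$. Now consider the new instances with $\ell \ge g$ that end at a given position. Suppose that three of them have substitutions with $|w_2| \ge 3|w_1|$ and $|w_3| \ge 3|w_2|$. Then $h(w_1)$ is a suffix of $\lvec{w}_2$, and $h(w_2)$ is a suffix of $\lvec{w}_3$. Since $\lvec{w}_3$ contains $w_2$, the string $w_3$ contains $\lvec{w}_2$, and hence $h(w_1)$. So the shortest of the three instances has an earlier occurrence in the first slot of the longest, a contradiction. Therefore two intervals of the form $[\ell..3\ell)$ cover all the lengths under consideration. They meet $O(1)$ classes, and Corollary~\ref{Three} leaves $O(1)$ instances for the given position. Thus $N = O(n)$.\qed
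\end{proof}

\section{Longer Patterns}\label{SectLong}

In this section we are given a sample, with $O(n)$ elements, of a pattern $u$ that begins with $h = xs_2x_2$. We add one piece to $u$.

\paragraph{Adding terminals.}
The added string is the same for all substitutions, so two scans of the suffix array serve them all.

\begin{lemma}\label{Terminal}
For a string $s$ of at most $n$ terminals, samples of $su$ and $us$ can be computed from the sample of $u$ in $O(n)$ time.
\end{lemma}
\begin{proof}
Mark the suffixes of $t$ that are preceded by $s$. For each entry of the suffix array, compute the nearest marked entry at or before it and the nearest one at or after it. Let the sample contain an occurrence of $u(w)$ at $i$. The suffixes beginning with $u(w)$ form an interval around the entry of $i$. If this interval contains a marked entry, then it contains one of the two nearest ones. So two $\lcp$ queries find an occurrence of $su(w)$ or show that there is none. For $us$, do the same in $\lvec{t}$.\qed
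\end{proof}

\paragraph{Adding a variable.}
Let $u' = ux$ or $u' = u\lvec{x}$. For each $w$ in the sample we search for $y = u'(w)$. The search starts at the sampled position $i$ of $u(w)$ and repeats two steps.
\begin{enumerate}
\item Compute the length $D$ of the longest common prefix of $y$ and $t[i..n]$. If $D = |y|$, output this occurrence and stop.
\item If $y[1..D{+}1]$ does not occur in $t$, discard $w$ and stop. Otherwise \emph{jump}: let $i$ be the position of its leftmost occurrence.
\end{enumerate}
Each jump increases $D$, so the searches terminate and produce a sample of $u'$. Step~1 is one $\lcp$ query, because $u(w)$ always occurs at $i$ and the rest of $y$ is a known substring of $t\lvec{t}$.

A single search can be long. For $t = aba^2b\cdots a^mb$, $u = xx$, and $\ell \le m/3$, it takes $\ell$ jumps to get from the leftmost $a^{2\ell}$ to $a^{3\ell}$. Nevertheless, the total is linear.

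\begin{lemma}\label{Variable}
A sample of $u'$ can be computed from the sample of $u$ in $O(n)$ time.
\end{lemma}
\begin{proof}
\emph{The number of jumps.}
There are $O(n)$ jumps that are first in their search. Consider any later jump, from $i$ to $j$. Because of the preceding jump, $i$ is the leftmost occurrence of a prefix of $y[1..D]$, and hence of $y[1..D]$ itself. Also, $j \ne i$ is the leftmost occurrence of $y[1..D{+}1]$. It follows that
\[
j > i \quad\text{and}\quad v_j = y[1..D{+}1].
\]
Fix $j$ and consider all $w$ whose search makes a later jump to $j$. For each of them, $u(w)$ is a proper prefix of $v_j$, and $v_j$ is a prefix of $u'(w)$. So these $w$ are prefixes of $v_j$ and have distinct lengths. If $u$ has $c$ terminal letters and $z \ge 2$ slots, then $z|w| < |v_j| - c \le (z + 1)|w|$, so the ratio of any two of the lengths is below $\frac32$. By Lemma~\ref{Four}(a) applied to $u'$, any four of them, $\ell_1 < \cdots < \ell_4$, satisfy $\ell_4 - \ell_1 \ge \per(v_j)$. Thus any $\per(v_j)$ consecutive integers include at most three of the lengths, and at most $3\lceil |v_j| / \per(v_j) \rceil$ later jumps lead to $j$. By Lemma~\ref{Sum}, there are at most $9n$ later jumps in all.

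\emph{Performing Step~2.}
Label each node of the suffix tree with the leftmost occurrence of its string, and let its \emph{depth} be the length of that string. At position $i$, the string $y[1..D]$ is followed by a letter other than $y[D{+}1]$. So $y[1..D{+}1]$ occurs in $t$ iff the leaf $i$ has an ancestor of depth $D$ with an outgoing edge that begins with $y[D{+}1]$. The label at the lower end of this edge is then the destination of the jump.

We find ancestors and edges in batches, using two scratch arrays of size $O(n)$ whose entries are erased after use. One is indexed by depths. The other is indexed by the letters of $t$, which we rank once by radix sort. A node \emph{serves} a batch of searches by writing its children into the letter array and looking up the letter of each search.

For the first execution of Step~2 in all searches, we traverse the tree depth-first, keeping the current root-to-node path in the depth array. At the leaf $i$, each search located at $i$ looks up its ancestor. Afterwards every node serves its batch.

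In any later execution at a position $i$, the required ancestor, if it exists, has label $i$, and the jump leads to the right. So we sweep over $i = 1,\ldots,n$, keeping for each position a list of the searches waiting there. We write the nodes with label $i$, which all lie on the path to the leaf $i$, into the depth array. The searches waiting at $i$ perform Step~1 and look up their ancestors, and these nodes serve them.

Every node is written into each array $O(1)$ times, and each search spends $O(1)$ time per step. So the total time is $O(n)$.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{Runs}
Bannai, H., I, T., Inenaga, S., Nakashima, Y., Takeda, M., Tsuruta, K.: The ``runs'' theorem. SIAM J. Comput. 46(5), 1501--1514 (2017)

\bibitem{BIK}
Bannai, H., Inenaga, S., K\"oppl, D.: Computing all distinct squares in linear time for integer alphabets. In: CPM 2017. arXiv:1610.03421

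\bibitem{STPD}
Becker, R., Cenzato, D., Gagie, T., Groot Koerkamp, R., Kim, S.-H., Manzini, G., Prezza, N.: Compressing suffix trees by path decompositions. In: ICALP 2026. LIPIcs, vol. 374, article 119. arXiv:2506.14734

\bibitem{BF}
Bender, M.A., Farach-Colton, M.: The LCA problem revisited. In: LATIN 2000. LNCS, vol. 1776, pp. 88--94

\bibitem{Cro}
Crochemore, M.: Transducers and repetitions. Theor. Comput. Sci. 45(1), 63--86 (1986)

\bibitem{CI}
Crochemore, M., Ilie, L.: Computing longest previous factor in linear time and applications. Inf. Process. Lett. 106(2), 75--80 (2008)

\bibitem{CR}
Crochemore, M., Rytter, W.: Squares, cubes, and time-space efficient string searching. Algorithmica 13(5), 405--425 (1995)

\bibitem{DJP}
Droubay, X., Justin, J., Pirillo, G.: Episturmian words and some constructions of de Luca and Rauzy. Theor. Comput. Sci. 255, 539--553 (2001)

\bibitem{FFM}
Farach-Colton, M., Ferragina, P., Muthukrishnan, S.: On the sorting-complexity of suffix tree construction. J. ACM 47(6), 987--1011 (2000)

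\bibitem{FMMS}
Fernau, H., Manea, F., Merca\c{s}, R., Schmid, M.L.: Pattern matching with variables: Fast algorithms and new hardness results. In: STACS 2015. LIPIcs, vol. 30, pp. 302--315

\bibitem{FW}
Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proc. Amer. Math. Soc. 16, 109--114 (1965)

\bibitem{FS}
Fraenkel, A.S., Simpson, J.: How many squares can a string contain? J. Comb. Theory Ser. A 82(1), 112--120 (1998)

\bibitem{GMN}
Gawrychowski, P., Manea, F., Nowotka, D.: Testing generalised freeness of words. In: STACS 2014. LIPIcs, vol. 25, pp. 337--349

\bibitem{GPR}
Groult, R., Prieur, \'E., Richomme, G.: Counting distinct palindromes in a word in linear time. Inf. Process. Lett. 110(20), 908--912 (2010)

\bibitem{GS}
Gusfield, D., Stoye, J.: Linear time algorithms for finding and representing all the tandem repeats in a string. J. Comput. Syst. Sci. 69(4), 525--546 (2004)

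\bibitem{KMP}
Knuth, D.E., Morris, J.H., Pratt, V.R.: Fast pattern matching in strings. SIAM J. Comput. 6(2), 323--350 (1977)

\bibitem{KK}
Kolpakov, R., Kucherov, G.: Finding repeats with fixed gap. In: SPIRE 2000, pp. 162--168

\bibitem{KMN}
Kosolobov, D., Manea, F., Nowotka, D.: Detecting one-variable patterns. In: SPIRE 2017. Full version: arXiv:1604.00054

\bibitem{ML}
Main, M.G., Lorentz, R.J.: An $O(n\log n)$ algorithm for finding all repetitions in a string. J. Algorithms 5(3), 422--432 (1984)

\bibitem{MS}
Manea, F., Schmid, M.L.: Matching patterns with variables. In: WORDS 2019. arXiv:1906.06965

\end{thebibliography}

\end{document}
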